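\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\def\dist{\operatorname{dist}}

\title{The stability of affinity and the finite dimensional quotients of $K$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Asplund space, or a dual space with the Radon--Nikod\'ym property, is a $K$-space if and only if affinity is uniformly stable on the balls of its finite dimensional quotients. No approximation property is needed. For general Banach spaces the criterion fails: we construct a $K$-space whose bidual is not a $K$-space. We also show that convexity is stable only on finite dimensional convex sets.
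\end{abstract}

\maketitle

\section*{Introduction}

We ask how far the stability of affinity on the ball of a Banach space is a finite dimensional matter. All spaces are real. For a function $f$ on a convex set $D$, put
$$
\Delta f(x,y,t)=tf(x)+(1-t)f(y)-f(tx+(1-t)y)
$$
for $x,y\in D$ and $0\le t\le1$. The function is $\e$-convex if $\Delta f\ge-\e$, and $\e$-affine if $|\Delta f|\le\e$. It is approximable if it lies at finite uniform distance from a convex, respectively an affine, function. In finite dimensions this always happens \cite{HU,L}, with constants that may grow with the dimension.

Cabello S\'anchez, Castillo and Papini \cite[Theorem 1]{CCP} proved that a Banach space $X$ is a $K$-space if and only if every $\e$-affine function on $B_X$ is approximable. This criterion involves all functions, including unbounded and nonmeasurable ones. Brudnyi and Kalton \cite{BK} had noted that continuous functions suffice when $X$ has the bounded approximation property, and had left the general case open. Laczkovich and Paulin \cite{LP} asked the corresponding question for bounded maps with values in a Banach space. Cabello S\'anchez and Castillo \cite{CC} answered it negatively for maps into $c_0$. Their positive results, too, require the bounded approximation property of one of the spaces, and in the scalar case that of $X$. That property is what allows one to pass to finitely many variables. We examine what can be done without it.

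Section 1 fixes the constants and records three elementary lemmas. Section 2 disposes of convexity: \emph{every} infinite dimensional convex set carries a non-approximable $1$-convex function. This proves the conjecture at the end of \cite[Section 5]{CCP} and answers Question 1 of that paper.

Our main result, Theorem \ref{main}, occupies Sections 3 and 4. Let $A_X$, $L_X$ and $P_X$ be the largest distance to the affine functions of a $1$-affine function on $B_X$ which is, respectively, arbitrary, Lipschitz, or a polynomial in finitely many continuous functionals. If $X$ is an Asplund space or a dual space with the Radon--Nikod\'ym property, then
$$
P_X=L_X\le A_X\le 3P_X+1.
$$
Hence such a space is a $K$-space exactly when its finite dimensional quotients have uniformly bounded constants. This covers all reflexive spaces, all separable duals and all spaces with separable dual. The first step, $A_X\le3L_X+1$, is valid in every Banach space, and so also settles the question of Brudnyi and Kalton.

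One would like to drop the hypothesis on $X$ altogether. Section 5 shows that this is impossible. There we build a $K$-space whose bidual $Z$ has $P_Z<\infty$ and yet is not a $K$-space. In particular the class of $K$-spaces is closed neither under biduals nor under ultrapowers.

\section{Quasi-linear maps and stability constants}

A homogeneous function $f:X\to\R$ is quasi-linear with constant $1$ if
$$
|f(x+y)-f(x)-f(y)|\le\|x\|+\|y\|.
$$
Let $\kappa(X)\le\infty$ be the supremum, over such $f$, of $\inf_\ell\sup_{B_X}|f-\ell|$, where $\ell$ runs over all linear functionals, continuous or not. A Banach space is a $K$-space if and only if $\kappa(X)<\infty$; see \cite[Proposition 3.3]{K}.

For $f:D\to\R$, let $\dist(f)$ be the uniform distance from $f$ to the affine functions. Let $A(D)$ be the supremum of $\dist(f)$ over all $1$-affine $f$, so that $A_X=A(B_X)$. The quantitative form of the theorem of \cite{CCP} is
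\begin{equation}\label{ccp}
\kappa(X)\le A_X\le c\,(1+\kappa(X)),
\end{equation}
with $c$ an absolute constant; see \cite[proof of Proposition 4]{CCP} and \cite[Section 8]{CC}. Clearly $P_X\le L_X\le A_X$.

We write $\delta_x$ for the unit mass at $x$, and $m(f)$ for $\int f\,dm$. A \emph{balanced pair} consists of two finitely supported probability measures on $D$ with the same barycenter. The first lemma is standard; compare \cite[Proposition 3.2]{BK}.

\begin{lemma}\label{dual}
For every $f:D\to\R$ one has $\dist(f)=\frac12\sup(\mu(f)-\nu(f))$, the supremum being taken over all balanced pairs.
\end{lemma}

\begin{proof}
Call the right-hand side $M$. Obviously $M\le\dist(f)$. Give the finitely supported measures the total variation norm. On the subspace of those with zero mass and zero first moment, $f$ is a functional of norm $M$. If $M<\infty$, a Hahn--Banach extension is a function $g$ with $|g|\le M$. Then $f-g$ annihilates the subspace, and so it is affine.
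\end{proof}

\begin{lemma}\label{near}
Suppose $\dist(g)\le C$ for every bounded $1$-affine $g:D\to\R$. Given a balanced pair $\mu,\nu$ and $\eta>0$, there is a finite sum
$$
\sigma=\sum_r c_r\big(\delta_{x_r}+\delta_{y_r}-2\delta_{(x_r+y_r)/2}\big),\qquad x_r,y_r\in D,
$$
with rational coefficients, such that $\sum|c_r|\le2C$ and $\|\mu-\nu-\sigma\|<\eta$.
\end{lemma}

\begin{proof}
Let $g$ be bounded, with $|g(x)+g(y)-2g(\frac{x+y}2)|\le1$ on $D$. For $t\le\frac12$ we have $|\Delta g(x,y,t)-\frac12\Delta g(x,y,2t)|\le\frac12$. By symmetry, $\sup|\Delta g|\le\frac12\sup|\Delta g|+\frac12$. So $g$ is $1$-affine, and $|\mu(g)-\nu(g)|\le2C$. The bipolar theorem in $\ell_1(D)$ now gives $\sigma$, and a small perturbation makes its coefficients rational.
\end{proof}

\begin{lemma}\label{quot}
$P_X\le\sup_E L_E\le2P_X$, where $E$ runs over the finite dimensional quotients of $X$.
\end{lemma}

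\begin{proof}
A polynomial in finitely many functionals factors through a quotient map $Q:X\to E$, and $Q(B_X)$ is dense in $B_E$. This gives the first inequality.

Let $f$ be Lipschitz and $1$-affine on $B_E$. It is a uniform limit of polynomials, so $\dist(f\circ Q)\le P_X$. Let $a=\ell+a(0)$, with $\ell$ linear, be within $s$ of $f\circ Q$. Comparing the values at $\pm x$, we see that $\ell$ has norm at most $s$ on $\ker Q$. Extend this restriction to $\ell'\in X^*$ with $\|\ell'\|\le s$. Then $a-\ell'$ factors through $Q$ and is within $2s$ of $f\circ Q$.
\end{proof}

\section{Bad $\e$-convex functions on infinite dimensional sets}

The building block below is the Cholewa--Kominek function, in the logarithmic form of \cite[Lemma 2]{CCP}. The idea of taking a supremum of such blocks also comes from \cite{CCP}. What we add is an extension from the positive cone to the whole space that vanishes at the origin.

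\begin{proposition}
Every approximately convex function on a convex set $D$ is approximable if and only if $D$ is finite dimensional.
\end{proposition}

\begin{proof}
The `if' part is the Hyers--Ulam theorem \cite{HU}. For the converse, define on the positive cone of $\R^{2^n}$
$$
g_n(u)=-\log_2\big(2^{-n}+\max_iu_i\big).
$$
At $z=tu+(1-t)v$ we have $g_n(z)\le g_n(u)-\log_2t$ and $g_n(z)\le g_n(v)-\log_2(1-t)$. Averaging these with weights $t$ and $1-t$ shows that $g_n$ is $1$-convex. It is also $2^{n+1}$-Lipschitz for the $\ell_1$ norm. On all of $\R^{2^n}$ put
$$
h_n(u)=g_n(u^+)+2^{n+1}\|u^-\|_1-n\Big(1-\sum_iu_i\Big).
$$
Let $z=tu+(1-t)v$ and $w=tu^++(1-t)v^+$. Since
$$
w-z^+=tu^-+(1-t)v^--z^-\ge0,
$$
the Lipschitz estimate gives
$$
g_n(z^+)+2^{n+1}\|z^-\|_1\le g_n(w)+2^{n+1}\big(t\|u^-\|_1+(1-t)\|v^-\|_1\big).
$$
Hence $h_n$ is $1$-convex. Moreover, $h_n(0)=0$, $h_n\le0$ at the unit vectors, and $h_n=n-1$ at their average.

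If $D$ is infinite dimensional, choose linearly independent points $e_{n,i}\in D$, for $n\ge1$ and $1\le i\le2^n$, and complete them to a Hamel basis. Let $p_n(x)\in\R^{2^n}$ be the $n$-th block of coordinates of $x$. For each $x$, almost all $p_n(x)$ vanish. So $f=\sup_nh_n\circ p_n$ is finite and $1$-convex. It vanishes at every $e_{n,i}$ and is at least $n-1$ at $2^{-n}\sum_ie_{n,i}$. A convex function within $M$ of $f$ would force $n-1\le2M$ for all $n$.
\end{proof}

\section{The stability of affinity: Lipschitz functions suffice}

By an Asplund space we mean a Banach space whose dual has the Radon--Nikod\'ym property. Here is our main result.

\begin{theorem}\label{main}
Let $X$ be a Banach space.
\begin{itemize}
\item[(a)] $L_X\le A_X\le3L_X+1$.
\item[(b)] If $X$ is an Asplund space, or a dual space with the Radon--Nikod\'ym property, then $L_X=P_X$.
\end{itemize}
Under either hypothesis in {\rm(b)}, $X$ is a $K$-space if and only if $P_X<\infty$, and if and only if $\sup_EA_E<\infty$, where $E$ runs over the finite dimensional quotients of $X$.
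\end{theorem}

The last sentence follows from (a), (b), (\ref{ccp}) and Lemma \ref{quot}. Part (b) is proved in the next section. Part (a) rests on a statement about arbitrary convex sets.

\begin{proposition}\label{poisson}
If $\dist(g)\le C$ for every bounded $1$-affine function $g$ on a convex set $D$, then $A(D)\le C$.
\end{proposition}

The difficulty is that an unbounded function may have a huge integral against the small error in Lemma \ref{near}. We therefore compare the function with its values at random barycenters. The difference between the two is quadratically small on small measures.

\begin{proof}
Let $f$ be $1$-affine. For a finitely supported positive measure $m$, of mass $|m|$ and barycenter $b(m)$, set
$$
\Gamma(m)=|m|f(b(m))-m(f),\qquad\Gamma(0)=0.
$$
This functional is positively homogeneous, vanishes on point masses, and satisfies
\begin{equation}\label{qa}
|\Gamma(m+m')-\Gamma(m)-\Gamma(m')|\le|m|+|m'|.
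\end{equation}
Thus $|\Gamma(m)|\le(s-1)|m|$ if $m$ is carried by $s$ points. In particular $|\Gamma(m)|\le|m|(|m|-1)$ if $m$ is integer valued.

Let $\Pi(m)=\sum_xN_x\delta_x$, where the $N_x$ are independent Poisson variables with means $m\{x\}$. For $k\ge1$, define
$$
\Psi_k(m)=k^{-1}\,\E\,\Gamma(\Pi(km)).
$$
We need four properties.
\begin{itemize}
\item[(i)] $|\Psi_k(m)|\le k|m|^2$.
\item[(ii)] $\Psi_k$ satisfies (\ref{qa}).
\item[(iii)] Let $\alpha$ be a finitely supported positive measure on $D\times D$, with marginals $\alpha',\alpha''$ and image $\alpha^\circ$ under the midpoint map. Then
$$
|\Psi_k(\alpha')+\Psi_k(\alpha'')-2\Psi_k(\alpha^\circ)|\le4|\alpha|.
$$
\item[(iv)] $\limsup_k|\Psi_k(\mu)-\Gamma(\mu)|\le1$ for every finitely supported probability $\mu$.
\end{itemize}
Property (i) holds because $\E N(N-1)=(\E N)^2$ for a Poisson variable $N$. Property (ii) holds because $\Pi(km+km')$ is distributed as the sum of independent copies of $\Pi(km)$ and $\Pi(km')$.

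For (iii), take $\Pi=\Pi(k\alpha)$. Its three images $\Pi',\Pi'',\Pi^\circ$ are Poisson with intensities $k\alpha',k\alpha'',k\alpha^\circ$. They have the same mass, and $b(\Pi^\circ)$ is the midpoint of $b(\Pi')$ and $b(\Pi'')$. Apply $1$-affinity to this pair of barycenters and to each point of $\Pi$. This gives $|\Gamma(\Pi')+\Gamma(\Pi'')-2\Gamma(\Pi^\circ)|\le4|\Pi|$, and we take expectations.

For (iv), let $\mu$ have $s$ atoms. Write $k^{-1}\Pi(k\mu)=t_k\mu+\rho_k$, with $\rho_k\ge0$ and $t_k$ as large as possible. By the law of large numbers, $t_k\to1$ and $|\rho_k|\to0$ in $L_1$. By (\ref{qa}),
$$
|\Gamma(t_k\mu+\rho_k)-t_k\Gamma(\mu)|\le t_k+s|\rho_k|,
$$
and (iv) follows.

Now fix a balanced pair $\mu,\nu$, an integer $k$ and $\eta>0$. Separating signs in Lemma \ref{near}, we obtain positive measures $\alpha,\beta$ on $D\times D$ and $e^\pm$ on $D$, with $|\alpha|+|\beta|\le2C$ and $|e^+|+|e^-|<\eta$, such that
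$$
\mu+\alpha^\circ+\alpha^\circ+\beta'+\beta''+e^-=\nu+\alpha'+\alpha''+\beta^\circ+\beta^\circ+e^+.
$$
Each side has mass at most $1+4C+\eta$. Using (ii) five times on each side, and then (iii) and (i), we get
$$
|\Psi_k(\mu)-\Psi_k(\nu)|\le10(1+4C+\eta)+8C+k\eta^2.
$$
Let first $\eta\to0$ and then $k\to\infty$. By (iv),
$$
|\mu(f)-\nu(f)|=|\Gamma(\mu)-\Gamma(\nu)|\le12+48C.
$$
By Lemma \ref{dual}, $f-a$ is bounded for some affine $a$. The hypothesis applies to $f-a$, so $\dist(f)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $f$ be bounded and $1$-affine on $B_X$. Given $x\ne y$, put $s=\|x-y\|$ and $u=(x-y)/s$. Since $x+s\cdot0=y+su$, we have
$$
|f(x)+sf(0)-f(y)-sf(u)|\le2(1+s).
$$
Hence $|f(x)-f(y)|\le2+M\|x-y\|$, with $M=2+2\sup|f|$. The Lipschitz function
$$
g(x)=\inf_{y\in B_X}\big(f(y)+M\|x-y\|\big)
$$
therefore satisfies $f-2\le g\le f$. So $g$ is $3$-affine, and $\dist(f)\le1+\dist(g)\le1+3L_X$. Proposition \ref{poisson} removes the assumption that $f$ is bounded.
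\end{proof}

\section{Finite dimensional quotients decide the matter \ldots}

Let $B$ be the unit ball of $X^{**}$ with the weak* topology, and let $\Omega=B\times B\times[0,1]$. We use the notation $\Delta\varphi$ for vector valued maps as well. The next lemma takes the place of the approximation property. It provides maps from $B$ into $B_X$ that are almost affine in the mean.

\begin{lemma}\label{retract}
Let $X$ be as in Theorem \ref{main}{\rm(b)}. Let $\alpha$ be a finite positive Radon measure on $\Omega$, let $S\subset B_X$ be finite, and let $\eta>0$. There is a Borel map $\varphi:B\to B_X$ which takes finitely many values, fixes the points of $S$, and satisfies $\int\|\Delta\varphi\|\,d\alpha<\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the convex set of all finitely valued Borel maps $B\to B_X$ that fix $S$. We may assume that $\alpha$ is a probability.

Suppose first that $X$ is Asplund. Then $L_1(\alpha;X)^*=L_\infty(\alpha;X^*)$, the space of bounded \emph{strongly} measurable functions \cite[Theorem IV.1.1]{DU}. If the conclusion fails, the Hahn--Banach theorem gives a norm one $w$ in this space with $\int\langle w,\Delta\varphi\rangle\,d\alpha\ge\eta$ for all $\varphi\in\mathcal F$. Choose a simple function $w'$ with $\int\|w-w'\|\,d\alpha\le\eta/4$. Since $\|\Delta\varphi\|\le2$,
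\begin{equation}\label{sep}
\int\langle w',\Delta\varphi\rangle\,d\alpha\ge\eta/2\qquad(\varphi\in\mathcal F).
\end{equation}
By Goldstine's theorem and the compactness of $B$, some $\varphi\in\mathcal F$ satisfies $|\langle x^*,\varphi(x)-x\rangle|\le\eta/8$ for all $x\in B$ and for each of the finitely many values $x^*$ of $w'$. The identity map is affine, so $|\langle w',\Delta\varphi\rangle|\le\eta/4$ everywhere. This contradicts (\ref{sep}).

Suppose now that $X$ is a dual space with the Radon--Nikod\'ym property, and let $p:X^{**}\to X$ be the canonical contractive projection. Let $\pi_1,\pi_2,\pi_3$ send $(x,y,t)$ to $x$, $y$ and $tx+(1-t)y$, respectively. Put
$$
\lambda=\sum_{i=1}^3\pi_i(\alpha)+\sum_{x\in S}\delta_x.
$$
Applying $p$ to the weak* integral $\int h(x)\,x\,d\lambda(x)$ defines a contraction $L_1(\lambda)\to X$. It is represented by a strongly measurable $\psi:B\to B_X$ \cite[Theorem III.1.5]{DU}. That is,
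\begin{equation}\label{rep}
\int\psi\,d\sigma=p\Big(\int x\,d\sigma(x)\Big)
\end{equation}
for every signed measure $\sigma\ll\lambda$. Taking $\sigma=\delta_x$ shows that $\psi$ fixes $S$. For a Borel set $U\subset\Omega$, take
$$
\sigma=\pi_1(t1_U\alpha)+\pi_2((1-t)1_U\alpha)-\pi_3(1_U\alpha).
$$
The right-hand side of (\ref{rep}) vanishes, so $\int_U\Delta\psi\,d\alpha=0$. Hence $\Delta\psi=0$ almost everywhere. Any $\varphi\in\mathcal F$ within $\eta$ of $\psi$ in $L_1(\lambda;X)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We must show that $L_X\le P_X$, and may assume $P_X<\infty$. Fix a balanced pair $\mu,\nu$ on $B_X$. A polynomial $g$ in finitely many elements of $X^*$ is a continuous function on $B$, and
$$
|\mu(g)-\nu(g)|\le2P_X\|\Delta g\|_{C(\Omega)}.
$$
The Hahn--Banach and Riesz theorems give a signed Radon measure $\alpha$ on $\Omega$, with $\|\alpha\|\le2P_X$, such that
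\begin{equation}\label{alpha}
\mu(g)-\nu(g)=\int\Delta g\,d\alpha
\end{equation}
for all such $g$. Each side is the integral of $g$ against a Radon measure on $B$, and the polynomials are dense in $C(B)$. The two measures therefore coincide, and (\ref{alpha}) holds for all bounded Borel $g$.

Let $f$ be $1$-affine and $M$-Lipschitz on $B_X$. Apply Lemma \ref{retract} to $|\alpha|$, with $S$ the union of the supports of $\mu$ and $\nu$. The Borel function $g=f\circ\varphi$ agrees with $f$ on $S$ and satisfies $|\Delta g|\le1+M\|\Delta\varphi\|$. Thus (\ref{alpha}) gives
$$
\mu(f)-\nu(f)\le2P_X+M\eta.
$$
As $\eta$ is arbitrary, Lemma \ref{dual} yields $\dist(f)\le P_X$.
\end{proof}

\begin{corollary}\label{fr}
Let $Y$ be a $K$-space and let $X^*$ be finitely representable in $Y^*$. Then $P_X<\infty$. If $X$ is Asplund, or a dual space with the Radon--Nikod\'ym property, then $X$ is a $K$-space.
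\end{corollary}

\begin{proof}
Every finite dimensional quotient $E$ of $X$ is $2$-isomorphic to a quotient $F$ of $Y$. By (\ref{ccp}), Theorem \ref{main}(a) and Lemma \ref{quot},
$$
\kappa(E)\le2\kappa(F)\le2(3L_F+1)\le12P_Y+2.
$$
So the constants $L_E$ are bounded, by (\ref{ccp}). Now use Lemma \ref{quot} and Theorem \ref{main}.
\end{proof}

\section{\ldots\ but not in every Banach space}

\begin{theorem}\label{bidual}
There is a $K$-space $X_0$, a $c_0$-sum of finite dimensional spaces, whose bidual $Z$ is not a $K$-space. Moreover $P_Z<\infty$. There is also a separable space $W$ with $P_W<\infty$ which is not a $K$-space.
\end{theorem}

The summands of $X_0$ are spaces of functions on finite graphs. In this section a \emph{graph} $G$ is finite and has degrees at most $4$. Its path metric $\vr$ is infinite between different components. A ball of integer radius $r$ has at most $5^r$ points.

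To bound the constants of the summands we follow the plan of Kalton and Roberts \cite{KR}: make the functions sparse, and then regroup them into fewer bounded functions. Their regrouping is chosen separately at each point of the underlying set. Ours must depend on the point in a Lipschitz way, and the next lemma achieves this.

Let $T$ be the regular tree of degree $d=96$. For a directed edge $e=(v,w)$ of $T$, write $\bar e=(w,v)$. The \emph{children} of $e$ are the $d-1$ edges $(w,w')$ with $w'\ne v$.

\begin{lemma}\label{orient}
For each integer $R\ge1$ there is a number $\rho(R)$ with the following property. Let $G$ be a graph. Let $S_e=S_{\bar e}$ be independent, identically distributed random subsets of $G$, indexed by the undirected edges of $T$, such that
$$
\Prob\big(\vr(p,S_e)\le\rho(R)\big)\le d^{-2}\qquad(p\in G).
$$
Then there are random $R^{-1}$-Lipschitz functions $\theta_e:G\to[0,1]$, indexed by the directed edges, such that almost surely:
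\begin{itemize}
\item[(a)] $\theta_e+\theta_{\bar e}=1$;
\item[(b)] for each vertex $v$ of $T$ and each $p\in G$, at most two of the edges $e$ leaving $v$ have both $p\in S_e$ and $\theta_e(p)>0$.
\end{itemize}
Each $\theta_e$ has finitely many possible values. The family $(\theta_e)$ is obtained from $(S_e)$ by a measurable rule that commutes with the automorphisms of $T$.
\end{lemma}

\begin{proof}
We use a Lipschitz version of the order in which a tree is pruned of its leaves. Put $h_e^0=0$ and
\begin{equation}\label{rank}
h_e^{s+1}(p)=\max\Big\{0,\ \max_{q\in S_e}\Big(1+k_e^s(q)-\frac{\vr(p,q)}R\Big)\Big\},
\end{equation}
where $k_e^s(q)$ is the second largest of the numbers $h_{e'}^s(q)$, as $e'$ runs over the children of $e$. The functions $h_e^s$ are $R^{-1}$-Lipschitz, take values in $R^{-1}\mathbb Z$, and increase with $s$. The set $S_e$ and the functions attached to the different children of $e$ are independent.

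Let $\gamma_n=\exp(-(3/2)^n)$, so that $\gamma_{n-1}^2=\gamma_n^{4/3}$. Choose an integer $r\ge1$ with
$$
\sum_{l>r}5^{2l^2R}d^2\gamma_l^{1/3}\le\frac12.
$$
Put $\rho_n=(r+1)R\max(r-n,0)$ for $n\ge-1$, and $\rho(R)=\rho_{-1}$. We claim that, for all integers $s,n\ge0$ and all $e$ and $p$,
\begin{equation}\label{tail}
\Prob\big(h_e^s(p')>n\text{ for some $p'$ with }\vr(p,p')\le\rho_n\big)\le\gamma_n.
\end{equation}
This is trivial for $s=0$. Assume it for $s$, and suppose that $h_e^{s+1}(p')>n$ with $\vr(p,p')\le\rho_n$. By (\ref{rank}) there is $q\in S_e$ such that, with $l=n+\lfloor\vr(p',q)/R\rfloor$, two children $e'$ of $e$ have $h^s_{e'}(q)>l-1$. There are two cases.

If $l\le r$, then $\vr(p,q)\le\rho_n+(r+1)R=\rho_{n-1}\le\rho(R)$. For $n=0$ this case has probability at most $d^{-2}\le\gamma_0/2$. For $n\ge1$, independence and the inductive hypothesis bound its probability by
$$
d^{-2}\binom{d-1}2\gamma_{n-1}^2\le\gamma_n/2.
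$$

If $l>r$, then $\vr(p,q)\le\rho_0+(l+1)R\le2l^2R$. Summing over $l$, over $q$ and over pairs of children, we bound the probability of this case by
$$
\sum_{l>r,\ l\ge n}5^{2l^2R}d^2\gamma_{l-1}^2\le\gamma_n/2.
$$
This proves (\ref{tail}).

Since $G$ is finite, the functions $h_e=\lim_sh_e^s$ are almost surely finite everywhere. They satisfy the limiting form of (\ref{rank}). Let $\theta_e$ be the truncation of $\frac12(1+h_e-h_{\bar e})$ to $[0,1]$. Only (b) needs checking. Order the edges leaving $v$ by decreasing value of $h_e(p)$. If $e$ is not among the first two, then those two are children of $\bar e$. If in addition $p\in S_e$, we get $h_{\bar e}(p)\ge1+h_e(p)$, and so $\theta_e(p)=0$.
\end{proof}

Put $R_0=\frac12$, and fix once and for all integers $R_j$, $j\ge1$, with
$$
R_j\ge\max\{96R_{j-1},\ 48\rho(96R_{j-1})\}.
$$
Note that $\sum_{j\ge0}2^j/R_j\le3$.

Let $G$ be a graph with a \emph{height}, that is, a function $J:G\to\{0,1,2,\dots\}$ which is constant on components. Let $K_j$ be the set of $R_j^{-1}$-Lipschitz functions $G\to[-1,1]$ that vanish where $J<j$. Thus $K_0$ is the whole cube, and $K_j=\{0\}$ for large $j$. Define $E(G)$ to be $\R^G$ with unit ball
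$$
U=\sum_{j\ge0}2^jK_j.
$$
For a disjoint union, $E(G\sqcup G')=E(G)\oplus_\infty E(G')$. With the convention $K_{-1}=K_0$, we have
\begin{equation}\label{shift}
\sum_{j\ge0}2^jK_{j-1}=K_0+2U\subset3U.
\end{equation}

\begin{proposition}\label{upper}
The constants $\kappa(E(G))$ are bounded, uniformly in the graph and its height.
\end{proposition}

\begin{proof}
Let $f$ be quasi-linear with constant $1$ on $E(G)$. It is bounded on $U$, because the dimension is finite. Subtracting a best linear approximation, we may assume $\sup_U|f|=\dist(f)=:M$. Since $f$ is odd, Lemma \ref{dual} shows that $M$ is the supremum of $\E f(\xi)$ over the finitely valued, mean zero random elements $\xi$ of $U$. Fix such a $\xi$. Below, $O(1)$ stands for a quantity bounded by an absolute constant. We shall repeatedly use
$$
\Big|f\Big(\sum_{i=1}^nx_i\Big)-\sum_{i=1}^nf(x_i)\Big|\le(n-1)\sum_{i=1}^n\|x_i\|.
$$

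Write $\xi=\sum2^j\xi_j$, where $\xi_j\in K_j$ is a function of $\xi$. Take $576d^2$ independent copies of $\xi$, and let $\zeta_j\in2K_j$ be the average of the corresponding copies of $\xi_j-\E\xi_j$. Then $\zeta=\sum2^j\zeta_j$ is the average of the copies of $\xi$, so $\E f(\xi)=\E f(\zeta)+O(1)$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\Prob\big(|\zeta_j(p)|>1/24\big)\le d^{-2}\qquad(p\in G).
\end{equation}
Let $a_j$ be the truncation of $\zeta_j$ to $[-\frac1{12},\frac1{12}]$, and let $b_j=\zeta_j-a_j$. Then $12a_j\in K_{j-1}$ and $b_j\in2K_j$. By (\ref{shift}), $\sum2^ja_j\in\frac14U$. With $b=\sum2^jb_j$ we obtain
\begin{equation}\label{first}
\E f(\xi)\le M/4+\E f(b)+O(1).
\end{equation}

Attach to the undirected edges of $T$ independent copies $(b_{j,e})_j$ of the sequence $(b_j)_j$. Let $j\ge1$ and $R=96R_{j-1}$. If $p$ is within $\rho(R)$ of the support of $b_j$, then
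$$
|\zeta_j(p)|>\frac1{12}-\frac{2\rho(R)}{R_j}\ge\frac1{24}.
$$
By (\ref{cheb}), Lemma \ref{orient} applies to the supports of the $b_{j,e}$ and provides functions $\theta_{j,e}$. For $j=0$ we apply the lemma to $G$ with all its edges deleted.

The product $\theta_{j,e}b_{j,e}$ is bounded by $2$. For $j\ge1$ its Lipschitz constant is at most $2/R+2/R_j\le4/(dR_{j-1})$. Hence it belongs to $2K_{j-1}$. By (b) of the lemma, the sum of these products over the $d$ edges leaving a vertex is bounded by $4$, so that sum belongs to $4K_{j-1}$. Put
$$
y_e=\sum_j2^j\theta_{j,e}b_{j,e},\qquad z=\sum_{e\text{ leaves }v}y_e,
$$
where $v$ is a fixed vertex. By (\ref{shift}), $y_e\in6U$ and $z\in12U$. All the $y_e$ have the same distribution, and $y_e+y_{\bar e}$ is distributed as $b$. Therefore
$$
\E f(b)=2\E f(y_e)+O(1)=\frac2d\,\E f(z)+O(1)\le\frac M4+O(1).
$$
Together with (\ref{first}), this gives $M\le M/2+O(1)$.
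\end{proof}

\begin{proof}[Proof of Theorem \ref{bidual}]
Put $N_J=2\cdot5^{R_J}$. Consider the countable family of all triples $(G,J,\lambda)$, where $G$ is a graph with constant height $J\ge1$ and $\lambda:G\to\{1,\dots,N_J\}$ is a labelling. Let $X_0$ be the $c_0$-sum of the spaces $E(G)$ over this family. Then $Z=X_0^{**}$ is the corresponding $\ell_\infty$-sum.

\emph{$X_0$ is a $K$-space.} Its finite subsums are again spaces $E(G)$. By Proposition \ref{upper} and (\ref{ccp}), their constants $A$ are bounded by some $C_0$. The projections onto the finite subsums are contractive, converge pointwise to the identity, and send balanced pairs to balanced pairs. Lemma \ref{dual} then gives $L_{X_0}\le C_0$, and Theorem \ref{main}(a) applies.

\emph{$Z$ is not a $K$-space.} Fix $J$. On each labelled graph of height $J$ define
$$
\tau_i(p)=\max\Big\{0,\,1-\frac{\vr(p,\lambda^{-1}(i))}{R_J}\Big\},\qquad
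x_i=2^{J-1}\Big(\tau_i-\frac1{N_J}\sum_{l=1}^{N_J}\tau_l\Big).
$$
Set $x_i=0$ on the graphs of other heights. On graphs of height $J$ we have $x_i\in2^JK_J$. So $x_1,\dots,x_{N_J}$ belong to $B_Z$, and their sum is zero. At most $5^{R_J}$ labels occur within distance $R_J$ of a point. Hence, at every point of a graph of height $J$,
\begin{equation}\label{peak}
x_{\lambda(p)}(p)\ge2^{J-2}.
\end{equation}

Let $W$ be any closed subspace of $Z$ containing these vectors, and suppose $C=A_W<\infty$. Apply Lemma \ref{near} on $B_W$, with $\mu=N_J^{-1}\sum\delta_{x_i}$, $\nu=\delta_0$ and $\eta=2^{-J}$. Multiply by a common denominator $n$ of $1/N_J$ and the $c_r$. We obtain a list of measures on $B_W$ whose sum is zero, consisting of:
\begin{itemize}
\item $n$ sources, each of the form $\delta_{x_i}$;
\item $n$ sinks $-\delta_0$;
\item at most $2nC$ terms $\pm(\delta_x+\delta_y-\delta_m-\delta_m)$, where $m=(x+y)/2$;
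\item at most $2^{-J}n$ errors $\pm\delta_x$.
\end{itemize}
Regard each member of the list as a vertex, and each signed unit mass in it as a half-edge at that vertex. Since the total is zero, the half-edges can be matched in pairs $\{\delta_x,-\delta_x\}$. There are at most $n(4C+2)$ pairs. They define a graph $H$ with degrees at most $4$, in which we ignore loops and multiplicities. Give $H$ height $J$. Label each source $\delta_{x_i}$ by $i$, and all other vertices by $1$.

This labelled graph is one of the coordinates of $Z$. So each $x\in B_Z$ has a value $x(v)$ at every vertex $v$ of $H$. These values are bounded by $2^{J+1}$, and they differ by at most $3$ at adjacent vertices. Add up the numbers $\pm x(v)$ over all half-edges $\pm\delta_x$, where $v$ is the vertex carrying the half-edge.

Grouped by pairs, the sum is at most $3n(4C+2)$. Now group it by vertices. Sinks and four-point terms contribute zero. Each source contributes at least $2^{J-2}$, by (\ref{peak}), and the errors contribute at least $-2n$ in all. Thus
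$$
2^{J-2}\le12A_W+8.
$$
Consequently, no closed subspace of $Z$ that contains the vectors $x_i$ for every $J$ is a $K$-space. In particular $Z$ is not.

\emph{The remaining assertions.} By local reflexivity, $Z^*$ is finitely representable in $X_0^*$. So $P_Z<\infty$, by Corollary \ref{fr}. By \cite{SY}, the countably many vectors $x_i$ lie in a separable closed subspace $W$ of $Z$ admitting a linear isometric extension operator $W^*\to Z^*$. Corollary \ref{fr} gives $P_W<\infty$ as well, and $W$ is not a $K$-space.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(a)] An ultrapower of a $K$-space need not be a $K$-space.
\item[(b)] There are a compact convex set $D\subset\ell_2$ and a constant $C$ such that every continuous $\e$-affine function on $D$ is within $C\e$ of a continuous affine function, although some $1$-affine function on $D$ is not approximable.
\end{itemize}
\end{corollary}

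\begin{proof}
(a) The bidual of $X_0$ is complemented in an ultrapower of $X_0$ \cite{H}. A quasi-linear map on a complemented subspace extends by composition with the projection. So complemented subspaces of $K$-spaces are $K$-spaces.

(b) Since $X_0^*$ is separable, $B_Z$ with its weak* topology is affinely homeomorphic to a compact convex set $D\subset\ell_2$. By \cite[Theorem 1]{CCP} it carries a non-approximable $1$-affine function. Fix $C>A_{X_0}$ and let $f$ be weak* continuous and $\e$-affine, with $\e>0$. On $B_{X_0}$ it is within $C\e$ of an affine function. That function is bounded, and so has a weak* continuous affine extension to $B_Z$. Goldstine's theorem extends the estimate to $B_Z$.
\end{proof}

Theorems \ref{main} and \ref{bidual} do not describe exactly the spaces in which the finite dimensional criterion is valid. Separable spaces not containing $\ell_1$ lie between the two results.

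\begin{question}
\emph{If $X$ does not contain $\ell_1$ and $P_X<\infty$, must $X$ be a $K$-space?}
\end{question}

\end{document}
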